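\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ord}{\mathop{\mathrm{ord}}}
\newcommand{\eps}{\varepsilon}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vxi}{\boldsymbol{\xi}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
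\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{theoremvw}{Theorem VW}
\renewcommand{\thetheoremvw}{}

\newenvironment{proof}[1][Proof]{\par\smallskip\noindent\textsc{#1. }}{\hspace*{\fill}$\boxtimes$\par\medskip}

\begin{document}

\title{Quadratic approximation to the Thue--Morse--Mahler numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau_b$ be the real number whose digits in an integer base
$b\ge2$ form the Thue--Morse sequence. We determine how well $\tau_b$
is approximated by quadratic numbers, and how well $\tau_b$ and
$\tau_b^2$ are simultaneously approximated by rationals. The
corresponding exponents are $w_2(\tau_b)=w_2^*(\tau_b)=11/5$ and
$\lambda_2(\tau_b)=5/9$ for every $b$. They exceed the generic values
$2$ and $1/2$, although the irrationality exponent of $\tau_b$ is
two. Previously it was known that $2\le w_2(\tau_b)\le 91/32$. Our
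estimates are sharp up to constant factors, and we describe all the
extremal approximations of large height.
\end{abstract}

\section{Introduction}

Let $\xi$ be a transcendental real number. The height $H(P)$ of a
polynomial $P\in\ZZ[x]$ is the largest absolute value of its
coefficients, and the height $H(\theta)$ of an algebraic number is
that of its minimal polynomial over $\ZZ$. The exponents $w_n(\xi)$
of Mahler and $w_n^*(\xi)$ of Koksma are the suprema of those $w$ for
which, respectively,
$$
|P(\xi)|\le H(P)^{-w}\qquad\mbox{and}\qquad |\xi-\theta|\le
H(\theta)^{-w-1}
$$
hold for infinitely many integer polynomials $P$ and algebraic
numbers $\theta$ of degree at most $n$. The dual exponent
$\lambda_n(\xi)$ is the supremum of those $\lambda$ for which
$$
\max_{1\le i\le n}\|q\xi^i\|\le q^{-\lambda}
$$
holds for infinitely many positive integers $q$. Here $\|\cdot\|$ is
the distance to the nearest integer. In particular, $w_1(\xi)+1$ is
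the irrationality exponent of $\xi$. One always has $w_n\ge n$,
$w_n\ge w_n^*$ and $\lambda_n\ge 1/n$, and for almost all $\xi$ these
are equalities. The book~\cite{bugeaud_2004} and the
paper~\cite{bugeaud_laurent_2005} give an account of this theory.

Let $t_n\in\{0,1\}$ be the parity of the sum of the binary digits of
$n$. For an integer $b\ge2$ the {\em Thue--Morse--Mahler number} is
$\tau_b:=\sum_{n\ge0}t_nb^{-n}$. It is linked with the infinite
product
$$
T(z):=\prod_{j=0}^\infty(1-z^{2^j})=\sum_{n=0}^\infty(-1)^{t_n}z^n,
\qquad T(z)=(1-z)T(z^2),
$$
by the formula
\begin{equation}\label{eq_tau}
T(1/b)=\frac{b}{b-1}-2\tau_b.
\end{equation}
Mahler~\cite{mahler_1929} proved that $\tau_b$ is transcendental.
With respect to rational approximation it has the generic exponent:
Bugeaud~\cite{bugeaud_2011} deduced $w_1(\tau_b)=1$ from the theorem
of Allouche, Peyri\`ere, Wen and Wen~\cite{apww_1998} on the Hankel
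determinants of $T(z)$. A more precise irrationality measure was
later found by Badziahin and Zorin~\cite{badziahin_zorin_2020}.

Much less was known in degree two. The best result we are aware of is
due to V\"a\"an\"anen and Wu~\cite[Theorem~1]{vaananen_wu_2018}. They
computed Hermite--Pad\'e approximants to $1,T,T^2$ of degrees up to
about $50$ and obtained a bound which in our notation reads as
follows.

\begin{theoremvw}
For every integer $b\ge2$ one has $w_2(\tau_b)\le
91/32=2.843\ldots$
\end{theoremvw}

Khintchine's transference inequality $w_2\ge2\lambda_2+1$ then gives
$\lambda_2(\tau_b)\le 59/64$. In the other direction, only the
trivial bounds $w_2(\tau_b)\ge2$ and $\lambda_2(\tau_b)\ge1/2$ seem
to have been available. So it remained open what the two exponents
are, and even whether they take the generic values.

\subsection{Main results}

We compute both exponents. Neither of them is generic.

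\begin{theorem}\label{th1}
For every integer $b\ge2$ there are constants $c,C>0$ with the
following properties. Every non-zero $P\in\ZZ[x]$ of degree at most
two satisfies
$$
|P(\tau_b)|\ge c\,H(P)^{-11/5},
$$
and infinitely many real quadratic numbers $\theta$ satisfy
$|\tau_b-\theta|\le C\,H(\theta)^{-16/5}$. In particular,
$$
w_2(\tau_b)=w_2^*(\tau_b)=\frac{11}{5}.
$$
\end{theorem}

\begin{theorem}\label{th2}
For every integer $b\ge2$ one has
$$
0<\liminf_{q\to\infty}\;q^{5/9}\max\{\|q\tau_b\|,\|q\tau_b^2\|\}<\infty.
$$
In particular, $\lambda_2(\tau_b)=5/9$.
\end{theorem}

One consequence of Theorem~\ref{th2} is that the pair
$(\tau_b,\tau_b^2)$ satisfies Littlewood's conjecture with a power
saving: $\liminf q^{10/9}\|q\tau_b\|\,\|q\tau_b^2\|$ is finite.

The approximations responsible for these values are explicit. It is
more convenient to write them for $\xi:=T(1/b)$. Put
$\vxi:=(1,\xi,\xi^2)$ and
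$$
\beta_k:=b^{2^k}-1,\qquad \alpha_k:=b\,\beta_0\beta_1\cdots\beta_{k-1}.
$$
For $k\ge3$ and $X=b^{2^k}$ define the vectors
\begin{equation}\label{def_px}
\vp_k:=\frac{(\alpha_k^2,\,-4\alpha_k,\,-\beta_k^2)}{\beta_{k-1}\beta_{k-2}},
\qquad
\vx_k:=\frac{(Q_0(X),\,\alpha_kQ_1(X),\,\alpha_k^2Q_2(X))}{\beta_{k-1}},
\end{equation}
where
$$
\begin{array}{l}
Q_0(X):=(X-1)(X^4+X^3+X^2+1),\\[0.5ex]
Q_1(X):=(X-1)(X^3-X-1),\\[0.5ex]
Q_2(X):=X^3-2X^2-X+3.
\end{array}
$$
We write $|\va|$ for the maximum norm of $\va=(a_0,a_1,a_2)$, and
$\cdot$ and $\times$ for the scalar and the cross product. The next
result says that no other approximations come close to these.

\begin{theorem}\label{th3}
There is an absolute constant $\delta>0$ such that for every integer
$b\ge2$ and every $\va\in\ZZ^3$ with $|\va|$ large enough in terms of
$b$ the following holds.
\begin{enumerate}
\item If $|\va\cdot\vxi|\le|\va|^{-11/5+\delta}$ then $\va$ is
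proportional to one of the vectors $\vp_k$.
\item If $|\va\times\vxi|\le|\va|^{-5/9+\delta}$ then $\va$ is
proportional to one of the vectors $\vx_k$.
\end{enumerate}
\end{theorem}

Finally, we consider the uniform exponents. The exponent $\hat
w_2(\xi)$ is the supremum of those $w$ such that for all large $Y$
there is a non-zero $P\in\ZZ[x]$ of degree at most two with $H(P)\le
Y$ and $|P(\xi)|\le Y^{-w}$. The exponent $\hat\lambda_2(\xi)$ is
defined in the same way by the system $1\le q\le Y$,
$\max\{\|q\xi\|,\|q\xi^2\|\}\le Y^{-\lambda}$. For $\tau_b$ they do
take the generic values.

\begin{theorem}\label{th4}
For every integer $b\ge2$ one has $\hat w_2(\tau_b)=2$ and
$\hat\lambda_2(\tau_b)=1/2$.
\end{theorem}

Section~\ref{sec_fam} studies the vectors $\vp_k$ and $\vx_k$, which
give the lower bounds for the exponents, and proves
Theorem~\ref{th4}. Each family arises from one approximant of small
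degree by iterating the functional equation. For rational
approximation this way of getting lower bounds is used by
Badziahin~\cite{badziahin_2019}.

The upper bounds need control of Hermite--Pad\'e approximants of all
degrees. In Section~\ref{sec_mod2} we replace $1,T,T^2$ by a system
which has a simple reduction modulo~$2$. Reduction modulo a prime is
an established tool for Hankel determinants,
see~\cite{apww_1998,han_2015,bhwy_2016}. The core of the proof is
Section~\ref{sec_desc}. There we show that an approximant of either
type, unless it comes from a smaller one by the functional equation,
produces an approximant of the {\em other} type of half the order.
The two exponents can therefore be bounded by a joint induction.
Setting aside the approximants which come from smaller ones is
analogous to the use of primitive gaps in~\cite{badziahin_spectrum},
and the use of derivatives in positive characteristic goes back to
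Osgood~\cite{osgood_1975}. In Section~\ref{sec_real} we return to
real numbers, and in Section~\ref{sec_proofs} we prove
Theorems~\ref{th1}--\ref{th3}. All the finite computations are
written out and can be checked by hand.

Our results suggest the following question.

\begin{problem}
Is $n=2$ the only degree for which $w_n(\tau_b)>n$?
\end{problem}

\noindent{\bf Remark.} By~\eqref{eq_tau}, the numbers $\tau_b$ and
$\xi$ differ by an affine map with rational coefficients. The
statements of Theorems~\ref{th1}, \ref{th2} and~\ref{th4} are
invariant under such maps, up to the values of the constants. We
therefore prove them for $\xi$.

\section{Two families of approximations}\label{sec_fam}

From now on $b$ is fixed, and the constants implied by $\ll$, $\gg$
and $\asymp$ may depend on it. Any $\va\in\RR^3$ can be written as
$\va=a_0\vxi+\vr$ with $|\vr|\asymp|\va\times\vxi|$. Together with
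the identity
\begin{equation}\label{eq_triple}
(\va\times\vc)\times\vxi=(\va\cdot\vxi)\,\vc-(\vc\cdot\vxi)\,\va,
\end{equation}
this gives, for all $\va,\vc\in\RR^3$,
\begin{align}
|\va\cdot\vc|&\ll|\va|\,|\vc\cdot\vxi|+|\vc|\,|\va\times\vxi|,\label{in1}\\
|\va\times\vc|&\ll|\va|\,|\vc\times\vxi|+|\vc|\,|\va\times\vxi|,\label{in2}\\
|(\va\times\vc)\cdot\vxi|&\ll|\va\times\vxi|\,|\vc\times\vxi|,\label{in3}\\
|(\va\times\vc)\times\vxi|&\ll|\va|\,|\vc\cdot\vxi|+|\vc|\,|\va\cdot\vxi|.\label{in4}
\end{align}

Throughout the paper $X=b^{2^k}$. We have
$\alpha_k/X=\prod_{j<k}(1-b^{-2^j})$, and this product lies between
$\xi>0$ and $1$. Hence
\begin{equation}\label{eq_level}
T(1/X)=\frac{X\xi}{\alpha_k},\qquad \alpha_k\asymp\beta_k\asymp X.
\end{equation}
The {\em content} of an integer vector is the greatest common divisor
of its coordinates.

\begin{proposition}\label{prop_fam}
The vectors $\vp_k$ and $\vx_k$ have integer coordinates and bounded
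contents, and $\vp_{k+1}\cdot\vx_k=0$. For large $k$,
$$
|\vp_k|\asymp X^{5/4},\quad |\vp_k\cdot\vxi|\asymp X^{-11/4},\qquad
|\vx_k|\asymp X^{9/2},\quad |\vx_k\times\vxi|\asymp X^{-5/2}.
$$
\end{proposition}

\begin{proof}
We have
$$
\vp_k=\big(\alpha_k\alpha_{k-2},\;-4\alpha_{k-2},\;
-(b^{2^{k-1}}+1)^2(b^{2^{k-2}}+1)\big)\in\ZZ^3.
$$
The last coordinate is coprime to $b$, and it is congruent to $-8$
modulo every $\beta_j$ with $j\le k-3$. It is not divisible by $16$,
since a square plus one is never a multiple of $4$. Therefore the
content of $\vp_k$ divides $8$.

The vector $\vx_k$ is integer because $\beta_{k-1}$ divides both
$X-1$ and $\alpha_k$. Its first coordinate is
$(b^{2^{k-1}}+1)(X^4+X^3+X^2+1)$. This number is coprime to $b$, is
congruent to $8$ modulo every $\beta_j$ with $j\le k-1$, and is not
divisible by $16$. So the part of the content of $\vx_k$ composed of
primes dividing $\alpha_k$ is at most $8$. The remaining part divides
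$Q_0(X)$ and $Q_2(X)$, and hence the resultant of $Q_0$ and $Q_2$.
This resultant is non-zero. Indeed, the monic cubic $Q_2$ has no
rational roots, and it does not divide $Q_0$ because $Q_2(0)=3$ and
$Q_0(0)=-1$.

Since $\alpha_{k+1}=\alpha_k(X-1)$ and $\beta_{k+1}=X^2-1$, the
relation $\vp_{k+1}\cdot\vx_k=0$ is equivalent to
$$
Q_0(X)-4(X^3-X-1)=(X+1)^2Q_2(X).
$$
Both sides are equal to $X^5-4X^3-X^2+5X+3$.

The sizes of $|\vp_k|$ and $|\vx_k|$ follow from~\eqref{def_px}
and~\eqref{eq_level}. For the other two estimates we use the
expansions
\begin{align*}
T(z)&=1-z-z^2+z^3-z^4+z^5+z^6-z^7+O(z^8),\\
T(z)^2&=1-2z-z^2+4z^3-3z^4+2z^5+3z^6-8z^7+O(z^8).
\end{align*}
They imply that
\begin{align*}
R_0(z)&:=1-4zT(z)-(1-z)^2T(z)^2=8z^4+O(z^5),\\
R_1(z)&:=(1-z^3+z^4-z^5)\,T(z)-(1-z-z^2+z^4)=2z^7+O(z^8),\\
R_2(z)&:=(1-z^3+z^4-z^5)\,T(z)^2-(1-2z-z^2+3z^3)=O(z^8).
\end{align*}
Write $\vx_k=(x_0,x_1,x_2)$. By~\eqref{eq_level},
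$$
\vp_k\cdot\vxi=\frac{\alpha_k^2R_0(1/X)}{\beta_{k-1}\beta_{k-2}}\asymp X^{-11/4},
$$
$$
x_0\xi-x_1=\frac{\alpha_kX^4R_1(1/X)}{\beta_{k-1}}\asymp X^{-5/2},\qquad
|x_0\xi^2-x_2|=\frac{\alpha_k^2X^3|R_2(1/X)|}{\beta_{k-1}}\ll X^{-7/2}.
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $c>0$ be a small constant and let $k$ be large. Suppose that a
non-zero $\va\in\ZZ^3$ satisfies
\begin{equation}\label{eq_unif}
|\va|\le cX^5,\qquad |\va\times\vxi|\le cX^{-5/2}.
\end{equation}
By Proposition~\ref{prop_fam} we have $|\vp_{k+1}|\asymp X^{5/2}$ and
$|\vp_{k+1}\cdot\vxi|\asymp X^{-11/2}$. Then~\eqref{in1} gives
$|\va\cdot\vp_{k+1}|\ll c$, so this integer is zero. Thus both $\va$
and $\vx_k$ are orthogonal to $\vp_{k+1}$, and $\va\times\vx_k$ is
proportional to $\vp_{k+1}$.

By~\eqref{in2}, $|\va\times\vx_k|\ll cX^{5/2}$. Since $\vp_{k+1}$ has
bounded content, this forces $\va\times\vx_k=0$. The content of
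$\vx_k$ is bounded too, whence
$|\va\times\vxi|\gg|\vx_k\times\vxi|\gg X^{-5/2}$. For small $c$ this
contradicts~\eqref{eq_unif}.

So~\eqref{eq_unif} has no non-zero integer solutions and
$\hat\lambda_2(\xi)\le1/2$. The opposite inequality is Dirichlet's
theorem. Jarn\'ik's identity~\cite{jarnik_1938} states that
$\hat\lambda_2(\xi)=1-1/\hat w_2(\xi)$ whenever $1,\xi,\xi^2$ are
linearly independent over $\QQ$. It gives $\hat w_2(\xi)=2$.
\end{proof}

\section{Reduction modulo 2}\label{sec_mod2}

Modulo $2$ the series $T(z)$ is the rational function $1/(1-z)$, so
the reduction of $1,T,T^2$ carries no information. We change both the
basis and the variable. Put
$$
y:=\frac{z}{1-z},\qquad E:=\frac{1}{(1-z)T(z)},
$$
\begin{equation}\label{def_G}
G_1:=\frac{E-1}{2},\qquad
G_2:=\frac{G_1^2-G_1+y}{2}=\frac{E^2-4E+3+4y}{8}.
\end{equation}
We regard $G_1$ and $G_2$ as power series in $y$. They have zero
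constant terms and, since $z=y/(1+y)$, they converge for $|y|<1/2$.

\begin{lemma}\label{lem_red}
The series $G_1$ and $G_2$ belong to $\ZZ[[y]]$. Their reductions
modulo $2$ are
$$
g_1:=\sum_{j=0}^\infty y^{2^j}\qquad\mbox{and}\qquad
g_2:=\sum_{j=0}^\infty y^{3\cdot2^j}.
$$
\end{lemma}

\begin{proof}
Denote by $F^\sigma$ the result of the substitution $z\mapsto z^2$ in
$F$. In terms of $y$ this is the substitution $y\mapsto y^2/(1+2y)$.
The functional equation for $T$ becomes $E=(1+2y)E^\sigma$, that is,
\begin{equation}\label{eq_G1}
G_1=y+(1+2y)G_1^\sigma.
\end{equation}
We insert this into the definition of $G_2$ and use the relation
$(G_1^\sigma)^2=G_1^\sigma-y^2/(1+2y)+2G_2^\sigma$. The result is
\begin{equation}\label{eq_G2}
G_2=-y^3+2y(1+2y)G_1^\sigma+(1+2y)^2G_2^\sigma.
\end{equation}
The coefficient of $y^n$ in $F^\sigma$ is an integer combination of
the coefficients of $F$ with indices at most $n/2$. Hence, by
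induction on $n$, equations~\eqref{eq_G1} and~\eqref{eq_G2} show that
$G_1$ and $G_2$ have integer coefficients. Modulo $2$ they read
$G_1(y)\equiv y+G_1(y^2)$ and $G_2(y)\equiv y^3+G_2(y^2)$, and
iteration finishes the proof.
\end{proof}

We write $\vG:=(1,G_1,G_2)$ and $\vg:=(1,g_1,g_2)$. In $\FF_2[[y]]$
one has
\begin{equation}\label{eq_g}
g_1^2=g_1+y,\qquad g_2^2=g_2+y^3.
\end{equation}

\section{Hermite--Pad\'e approximation over $\FF_2$}\label{sec_desc}

In this section $R:=\FF_2[y]$, a prime denotes the derivative in $y$,
$\ord$ is the order of vanishing at $y=0$, and $\deg0=-\infty$. A
non-zero vector of $R^3$ can be used in two ways, as a linear form
which is small at $\vg$ or as a point which is close to $\vg$.

\begin{definition}
The order and the height of a {\em form} $\vu\in
R^3\setminus\{0\}$ are
\begin{align*}
o(\vu)&:=\ord(u_0+u_1g_1+u_2g_2),\\
D(\vu)&:=\max\big\{\deg u_0,\;\deg(u_1+yu_2)+\tfrac12,\;\deg u_2+\tfrac54\big\}.
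\end{align*}
The order and the height of a {\em point} $\vv\in R^3\setminus\{0\}$
are
\begin{align*}
o^*(\vv)&:=\min\{\ord(v_0g_1+v_1),\;\ord(v_0g_2+v_2)\},\\
D^*(\vv)&:=\max\big\{\deg v_0+\tfrac32,\;\deg v_1,\;\deg v_2\big\}.
\end{align*}
\end{definition}

Note that $o^*(\vv)\ge M$ if and only if $y^M$ divides
$\vv\times\vg$. Multiplication by a non-zero $f\in R$ adds $\ord f$
to the order and $\deg f$ to the height. Heights are non-negative. A
form of height less than $1/2$, or a point of height less than $1$,
has height zero and order zero. For an integer $m$ the definition
gives
\begin{equation}\label{eq_degs}
\begin{array}{lcl}
D(\vu)\le m+\frac32&\Longrightarrow&\deg u_0\le m+1,\;\;\deg u_1\le m+1,\;\;\deg u_2\le m;\\[0.7ex]
D(\vu)\le m+1&\Longrightarrow&\deg u_0\le m+1,\;\;\deg u_1\le m,\;\;\deg u_2\le m-1.
\end{array}
\end{equation}

\subsection{Lifting and descent}

The fractional shifts in the heights are adapted to the following two
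maps:
$$
\Phi(\vu):=(u_0^2+yu_1^2+y^3u_2^2,\;u_1^2,\;u_2^2),\qquad
\Psi(\vv):=(v_0^2,\;v_1^2+yv_0^2,\;v_2^2+y^3v_0^2).
$$

\begin{lemma}\label{lem_lift}
The map $\Phi$ doubles the order and the height of every form. The
map $\Psi$ doubles the order and the height of every point.
\end{lemma}

\begin{proof}
By~\eqref{eq_g}, $\Phi(\vu)\cdot\vg=(\vu\cdot\vg)^2$, and $\Psi$
squares each of the errors $v_0g_i+v_i$. This proves the claim about
orders. For the heights we use the formula
$\deg(f^2+yh^2)=\max\{2\deg f,2\deg h+1\}$. It immediately gives
$D^*(\Psi(\vv))=2D^*(\vv)$, and also
$$
D(\Phi(\vu))=\max\big\{2\deg u_0,\;2\deg(u_1+yu_2)+1,\;2\deg
u_1+\tfrac12,\;2\deg u_2+\tfrac32\big\}.
$$
If $\deg(u_1+yu_2)\ge\deg u_2+1$ then both this maximum and $2D(\vu)$
equal the larger of the first two terms. Otherwise $\deg u_1=\deg
u_2+1$, the third term equals $2\deg u_2+5/2$, and again the maximum
is $2D(\vu)$.
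\end{proof}

Denote by $\vv^{(2)}$ the vector of squares of the coordinates of
$\vv$. Then
$$
\Psi(\vv)=L\vv^{(2)},\qquad\Phi(\vu)=L^{\top}\vu^{(2)},\qquad\mbox{where}\quad
L:=\begin{pmatrix}1&0&0\\y&1&0\\y^3&0&1\end{pmatrix}.
$$
Since $L^{-1}=L$ and $\det L=1$, for all $\vs,\vt\in R^3$ we get
\begin{equation}\label{eq_cross}
\Psi(\vs)\times\Psi(\vt)=\Phi(\vs\times\vt),\qquad
\Phi(\vs)\times\Phi(\vt)=\Psi(\vs\times\vt).
\end{equation}

By separating even and odd powers of $y$ in $L\vv$, we write any
point $\vv$ in a unique way as
\begin{equation}\label{dec_v}
\vv=\Psi(\vs)+y\Psi(\vt),\qquad\mbox{and then}\quad
\Psi(\vt)=L(L\vv)'=(v_0',\;v_1'+v_0,\;v_2'+y^2v_0).
\end{equation}
Similarly, any form $\vu$ is uniquely written as
\begin{equation}\label{dec_u}
\vu=\Phi(\vs)+y\Phi(\vt),\qquad\mbox{and then}\quad
\Phi(\vt)=(u_0'+u_1+y^2u_2,\;u_1',\;u_2').
\end{equation}
In both cases the errors of the first summand contain only even
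powers of $y$, and those of the second summand only odd powers.
Therefore, if the point or the form has order at least $M$, then
$\vs$ has order at least $\lceil M/2\rceil$ and $\vt$ has order at
least $\lfloor M/2\rfloor$. Here the zero vector is given infinite
order.

\begin{definition}
A point or a form is {\em essential} if $\vs\times\vt\ne0$ in its
decomposition~\eqref{dec_v} or~\eqref{dec_u}. Otherwise it is {\em
lifted}.
\end{definition}

If $\vs\times\vt=0$ then $\vs=f_0\vw$ and $\vt=f_1\vw$ for some
$f_0,f_1\in R$ and $\vw\in R^3$. So a lifted point equals
$f\Psi(\vw)$ and a lifted form equals $f\Phi(\vw)$, where
$f=f_0^2+yf_1^2$. In particular, by Lemma~\ref{lem_lift}, {\em the
height of a lifted point is an integer}. The next two lemmas deal
with the essential case.

\begin{lemma}\label{lem_pf}
Let $\vv$ be an essential point with $o^*(\vv)\ge M$. Then there is a
form $\vu$ with
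$$
o(\vu)\ge\lceil M/2\rceil,\qquad D(\vu)\le D^*(\vv)-\lfloor M/2\rfloor.
$$
\end{lemma}

\begin{proof}
Take $\vs,\vt$ from~\eqref{dec_v} and write $\vs=s_0\vg+\vr_1$,
$\vt=t_0\vg+\vr_2$. Then $y^{\lceil M/2\rceil}$ divides $\vr_1$ and
$y^{\lfloor M/2\rfloor}$ divides $\vr_2$. Hence $\vs\times\vt$ is
divisible by $y^{\lfloor M/2\rfloor}$, and
$(\vs\times\vt)\cdot\vg=(\vr_1\times\vr_2)\cdot\vg$ is divisible by
$y^M$. So $\vu:=y^{-\lfloor M/2\rfloor}\,\vs\times\vt$ is a form of
order at least $\lceil M/2\rceil$.

It remains to check that $D(\vs\times\vt)\le d:=D^*(\vv)$.
By~\eqref{eq_cross} and~\eqref{dec_v},
$$
\Phi(\vs\times\vt)=\vv\times\Psi(\vt)=
\big((v_1v_2)'+y^2v_0v_1+v_0v_2,\;\;(v_0v_2)'+y^2v_0^2,\;\;(v_0v_1)'+v_0^2\big).
$$
We have $\deg v_0\le d-3/2$ and $\deg v_1,\deg v_2\le d$. As $2d$ is
an integer, the three coordinates have degrees at most $2d$, $2d-1$
and $2d-3$. Thus $D(\Phi(\vs\times\vt))\le2d$, and
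Lemma~\ref{lem_lift} applies.
\end{proof}

\begin{lemma}\label{lem_fp}
Let $\vu$ be an essential form with $o(\vu)\ge M$. Then there is a
point $\vv$ with $o^*(\vv)\ge\lfloor M/2\rfloor$ such that for every
integer $m$
$$
D(\vu)\le m+\tfrac32\;\Longrightarrow\;D^*(\vv)\le m+\tfrac32,\qquad
D(\vu)\le m+1\;\Longrightarrow\;D^*(\vv)\le m+\tfrac12.
$$
In particular, $D^*(\vv)\le D(\vu)+1/4$.
\end{lemma}

\begin{proof}
Take $\vs,\vt$ from~\eqref{dec_u} and put $\vv:=\vs\times\vt$. The
vector $\vv\times\vg=(\vs\cdot\vg)\vt+(\vt\cdot\vg)\vs$ is divisible
by $y^{\lfloor M/2\rfloor}$, which gives the bound for the order.
By~\eqref{eq_cross} and~\eqref{dec_u},
$$
\Psi(\vv)=\vu\times\Phi(\vt)=
\big((u_1u_2)',\;\;(u_0u_2)'+u_2(u_1+y^2u_2),\;\;(u_0u_1)'+u_1(u_1+y^2u_2)\big).
$$
In the first case of~\eqref{eq_degs} the coordinates have degrees at
most $2m$, $2m+2$ and $2m+3$, so $D^*(\Psi(\vv))\le2m+3$. In the
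second case the bounds are $2m-2$, $2m$ and $2m+1$, so
$D^*(\Psi(\vv))\le2m+1$. Now apply Lemma~\ref{lem_lift}. The last
claim holds because the fractional part of $D(\vu)$ is $0$, $1/4$ or
$1/2$.
\end{proof}

\subsection{Approximants of small height}

We say that a form or a point {\em has type} $(d,M)$ if its height is
at most $d$ and its order is at least $M$.

\begin{lemma}\label{lem_small}
\begin{enumerate}
\item[(a)] There are no forms of the types $(1,3)$, $(\frac32,5)$,
$(2,6)$, $(\frac72,11)$, $(\frac{11}2,17)$ and $(\frac{21}2,33)$.
\item[(b)] A form of type $(\frac92,14)$ has height exactly $\frac92$
and order exactly $14$.
\item[(c)] There are no points of the types $(\frac{17}2,13)$ and
$(\frac{19}2,15)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vu$ be a form of type $(d,M)$ with $M\le33$. Write $u_1=\sum
r_iy^i$ and $u_2=\sum s_iy^i$. Coefficients with negative indices, or
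beyond the bounds~\eqref{eq_degs}, are zero. For $d<n<M$ the
coefficient of $y^n$ in $\vu\cdot\vg$ gives the equation
$$
[n]:\quad
r_{n-1}+r_{n-2}+r_{n-4}+r_{n-8}+r_{n-16}+r_{n-32}+s_{n-3}+s_{n-6}+s_{n-12}+s_{n-24}=0.
$$
The table below shows that all the unknowns vanish, one after
another. An entry such as $r_0[4{+}7]$ means that the sum of the
equations $[4]$ and $[7]$, together with the previous entries of that
row, gives $r_0=0$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|p{0.52\textwidth}}
type&unknowns&order of elimination\\\hline
$(1,3)$&$r_0$&$r_0[2]$\\\hline
$(\frac32,5)$&$r_0,r_1;\;s_0$&$r_0[4]$, $r_1[2]$, $s_0[3]$\\\hline
$(2,6)$&$r_0,r_1;\;s_0$&$r_0[4]$, $r_1[5]$, $s_0[3]$\\\hline
$(\frac72,11)$&$r_0,\ldots,r_3;\;s_0,s_1,s_2$&
$r_1[9]$, $r_2[10]$, $s_0[6]$, $r_0[4{+}7]$, $s_2[8]$, $r_3[5]$, $s_1[7]$\\\hline
$(\frac{11}2,17)$&$r_0,\ldots,r_5;\;s_0,\ldots,s_4$&
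$r_3[11]$, $s_2[14]$, $s_3[15]$, $s_4[7{+}13]$, $r_2[10]$, $r_0[16]$,
$r_4[8]$, $s_0[12]$, $r_5[6]$, $r_1[9]$, $s_1[13]$\\\hline
$(\frac{21}2,33)$&$r_0,\ldots,r_{10};\;s_0,\ldots,s_9$&
$r_6[22]$, $r_7[23]$, $s_3[27]$, $s_4[28]$, $s_5[29]$, $s_6[30]$,
$s_7[31]$, $s_9[15]$, $r_5[21]$, $r_3[19]$, $s_8[14{+}26]$, $r_4[20]$,
$r_0[32]$, $r_8[16]$, $s_0[24]$, $r_{10}[12]$, $s_2[26]$, $r_2[18]$,
$r_9[11]$, $s_1[25]$, $r_1[17]$
\end{tabular}
\end{center}

\noindent So $u_1=u_2=0$. Then $\ord u_0\ge M>\deg u_0$ forces
$u_0=0$, and (a) follows.

For the type $(\frac92,14)$ the unknowns are $r_0,\ldots,r_4$ and
$s_0,\ldots,s_3$. We eliminate
$$
r_2[10],\quad r_3[11],\quad s_1[13],\quad s_3[6{+}12],\quad
r_1[9],\quad r_0[5{+}8].
$$
Then $[5]$ and $[12]$ give $r_4=s_0=s_2$. Hence $u_1=y^4$,
$u_2=1+y^2$ and $D(\vu)=9/2$. The coefficient of $y^{14}$ in
$\vu\cdot\vg$ is $s_2=1$. This proves (b).

Let $\vv$ be a point of type $(d,M)$ with $M\le15$, and write
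$v_0=\sum q_iy^i$, where $0\le i\le d-3/2$. For $d<n<M$ we have two
equations,
$$
[n]_1:\;\;q_{n-1}+q_{n-2}+q_{n-4}+q_{n-8}=0,\qquad
[n]_2:\;\;q_{n-3}+q_{n-6}+q_{n-12}=0.
$$
For the type $(\frac{17}2,13)$ we eliminate
$$
q_4[12]_1,\;\;q_5[11]_2,\;\;q_7[10]_2,\;\;q_3[11]_1,\;\;q_6[9]_2,\;\;
q_2[10]_1,\;\;q_0[12]_2,\;\;q_1[9]_1,
$$
and for the type $(\frac{19}2,15)$ we eliminate
$$
q_5[13]_1,\;\,q_6[14]_1,\;\,q_8[11]_2,\;\,q_4[12]_1,\;\,q_7[10]_2,\;\,
q_3[11]_1,\;\,q_2[14]_2,\;\,q_0[12]_2,\;\,q_1[13]_2.
$$
In both cases $v_0=0$. Then $v_1=v_2=0$ as before, which proves (c).
\end{proof}

\subsection{Bounds for all approximants}

\begin{proposition}\label{prop_main}
Let $M$ be a positive integer.
\begin{enumerate}
\item Every form $\vu$ with $o(\vu)\ge M$ satisfies $D(\vu)\ge
5M/16$. For an essential form equality is possible only if $M=4$.
\item Every point $\vv$ with $o^*(\vv)\ge M$ satisfies $D^*(\vv)\ge
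9M/14$. For an essential point equality is possible only if $M=7$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements together by induction on $M$. For $M=1$ they
hold because positive order implies $D(\vu)\ge1/2$ and
$D^*(\vv)\ge1$. Let $M\ge2$.

\medskip\noindent{\bf Lifted forms and points.} Let
$\vu=f\Phi(\vw)$ and $e:=\ord f\le\deg f$. If $e\ge M$ then
$D(\vu)\ge M$. Otherwise $o(\vw)\ge\lceil(M-e)/2\rceil$, and this
integer lies between $1$ and $M-1$. By the inductive hypothesis,
$$
D(\vu)=\deg f+2D(\vw)\ge e+\frac5{16}(M-e)\ge\frac{5M}{16}.
$$
The same argument works for lifted points.

\medskip\noindent{\bf Essential points.} Suppose that
$d:=D^*(\vv)\le9M/14$. We must show that $(d,M)=(9/2,7)$.
Lemma~\ref{lem_pf} and the inductive hypothesis for forms give
\begin{equation}\label{eq_esspt}
d\ge\lfloor M/2\rfloor+\frac5{16}\lceil M/2\rceil.
\end{equation}
For even $M$ this is impossible, since $21/32>9/14$. For $M=2m+1$ the
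integer $2d$ satisfies
$$
\frac{21m+5}{8}\le2d\le\frac{18m+9}{7}.
$$
This forces $m\le12$. For $1\le m\le12$ the interval contains an
integer only if $m=2,3,5,7$ or $10$, and then $(d,M)$ is,
respectively,
$$
(3,5),\quad(\tfrac92,7),\quad(7,11),\quad(\tfrac{19}2,15),\quad(\tfrac{27}2,21).
$$
In the first, third and fifth cases Lemma~\ref{lem_pf} produces a
form of type $(1,3)$, $(2,6)$ and $(\frac72,11)$. By
Lemma~\ref{lem_small}(a) there are no such forms. The fourth case is
excluded by Lemma~\ref{lem_small}(c). Only $(9/2,7)$ is left.

\medskip\noindent{\bf Essential forms.} Suppose that
$D(\vu)\le5M/16$. We must show that $D(\vu)=5/4$ and $M=4$. Let $\vv$
be the point from Lemma~\ref{lem_fp}. The inductive hypothesis gives
\begin{equation}\label{eq_essfm}
1\le\lfloor M/2\rfloor\le\frac{14}9D^*(\vv).
\end{equation}
If $D(\vu)=m+1$ is an integer then
$M\le\frac{28}9(m+\frac12)+1<\frac{16}5(m+1)$, contrary to our
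assumption. The value $D(\vu)=1/2$ also contradicts~\eqref{eq_essfm}.
Therefore $D(\vu)$ equals $m+\frac54$ or $m+\frac32$ for some integer
$m\ge0$. Put $M_m:=\lceil16m/5\rceil+4$. Then $M\ge M_m$, the form
$\vu$ has type $(m+\frac32,M_m)$, and the point $\vv$ has type
$(m+\frac32,\lfloor M_m/2\rfloor)$. By~\eqref{eq_essfm},
$$
\lfloor M_m/2\rfloor\le\frac{14m+21}9.
$$
The left hand side is at least $8m/5+3/2$, so $m\le18$. For $0\le
m\le18$ the inequality holds exactly in the following cases:
$$
\begin{array}{c|ccccccccc}
m&0&2&3&4&5&7&9&12&14\\\hline
M_m&4&11&14&17&20&27&33&43&49
\end{array}
$$

The cases $m=2,4,9$ are excluded by Lemma~\ref{lem_small}(a). If
$m=3$ then Lemma~\ref{lem_small}(b) gives $M=14$ and
$D(\vu)=9/2>5M/16$, a contradiction. If $m=7$ then $\vv$ has type
$(\frac{17}2,13)$, which is excluded by Lemma~\ref{lem_small}(c).

For $m=5,12,14$ the point $\vv$ has type $(\frac{13}2,10)$,
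$(\frac{27}2,21)$, $(\frac{31}2,24)$ respectively. If $\vv$ is lifted
then its height is an integer, so it has type $(6,10)$, $(13,21)$ or
$(15,24)$. Each of these contradicts the inductive hypothesis. If
$\vv$ is essential then Lemma~\ref{lem_pf} produces a form of type
$(\frac32,5)$, $(\frac72,11)$ or $(\frac72,12)$. Each of these
contradicts Lemma~\ref{lem_small}(a).

We are left with $m=0$. As there are no forms of type $(\frac32,5)$,
we get $M=4$ and hence $D(\vu)=5/4$.
\end{proof}

In particular, all orders are finite. In what follows we treat forms
and points together. We put
\begin{equation}\label{def_rho}
(\rho,\kappa):=\Big(\frac{16}5,\frac54\Big)\;\mbox{ for forms},\qquad
(\rho,\kappa):=\Big(\frac{14}9,\frac92\Big)\;\mbox{ for points},
\end{equation}
and in statements about both cases we drop the stars from $o^*$ and
$D^*$. So Proposition~\ref{prop_main} says that $o\le\rho D$, and
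that an essential form or point with $o=\rho D$ has height $\kappa$.

\begin{corollary}\label{cor_gap}
There is $\eta_0\in(0,1/18)$ with the following property. If
$0<\eta\le\eta_0$ and a form or a point $\vu$ satisfies
$o(\vu)\ge(\rho-\eta)D(\vu)>0$, then for some integer $j\ge0$
$$
2^j\kappa\le D(\vu)\le(1+2\eta)\,2^j\kappa.
$$
\end{corollary}

\begin{proof}
By Proposition~\ref{prop_main} and Lemmas~\ref{lem_pf}
and~\ref{lem_fp}, essential forms satisfy $o\le\frac{28}9D+2$ and
essential points satisfy $o\le\frac{32}{21}D+1$. Here $28/9<16/5$ and
$32/21<14/9$, and there are only finitely many vectors of bounded
height. Hence we can choose $\eta_0$ so that every essential form or
point with $o\ge(\rho-\eta_0)D$ has $o=\rho D$, and so has height
$\kappa$.

We now argue for forms; for points one replaces $\Phi$ by $\Psi$.
Since $\Phi$ doubles the height and $\Phi(f\vw)=f^2\Phi(\vw)$, we can
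write $\vu=f\Phi^j(\vw)$, where $f\in R$ and $\vw$ is either
essential or of height zero. Then $o(\vu)\le\deg f+2^jo(\vw)$ and
$D(\vu)=\deg f+2^jD(\vw)$. The assumption gives
$$
(\rho-1-\eta)\deg f\le2^j\big(o(\vw)-(\rho-\eta)D(\vw)\big),
$$
where $\rho-1-\eta\ge1/2$. If $D(\vw)=0$ we get $D(\vu)=0$, which is
excluded. So $\vw$ is essential. The right hand side is non-negative,
hence $D(\vw)=\kappa$ and $o(\vw)=\rho\kappa$. The same inequality
now yields $\deg f\le2\eta\,2^j\kappa$.
\end{proof}

\section{From power series to real numbers}\label{sec_real}

For a non-zero $\va\in\ZZ^3$ define the relative errors
$$
\eps(\va):=\frac{|\va\cdot\vxi|}{|\va|},\qquad
\eps^*(\va):=\frac{|\va\times\vxi|}{|\va|}.
$$
The next proof uses the classical determinant argument with three
independent linear forms; compare~\cite[Lemma~1]{vaananen_wu_2018}.
We apply it to a reduced basis of approximants, so that the loss in
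the exponent of $X$ does not depend on $M$.

\begin{proposition}\label{prop_transf}
For every positive integer $M$ there are a form $\vu$ and a point
$\vv$ over $\FF_2$, both of order at least $M$, and a constant
$c_M>0$ such that for all $k\ge1$, $X=b^{2^k}$ and all non-zero
$\va\in\ZZ^3$
\begin{align*}
\eps(\va)\le X^{-M}\quad&\Longrightarrow\quad|\va|\ge c_MX^{D(\vu)-6},\\
\eps^*(\va)\le X^{-M}\quad&\Longrightarrow\quad|\va|\ge c_MX^{D^*(\vv)-6}.
\end{align*}
\end{proposition}

\begin{proof}
In this proof the implied constants may also depend on $M$. The
vectors $\vU\in\QQ[y]^3$ with $\vU\cdot\vG\equiv0\pmod{y^M}$ form a
free $\QQ[y]$-module of rank three. Since the first coordinate of
$\vG$ is $1$, the determinant of any basis is a non-zero constant
multiple of $y^M$.

Choose a basis $\vU_1,\vU_2,\vU_3$ whose degrees $d_1\le d_2\le d_3$
have the least possible sum. Its vectors of leading coefficients are
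linearly independent, because a relation between them would allow us
to lower one of the degrees. Hence the determinant has degree
$d_1+d_2+d_3$, so
\begin{equation}\label{eq_sum}
d_1+d_2+d_3=M.
\end{equation}
We scale each $\vU_i$ so that its coefficients are integers with no
common factor.

Let $\vu$ be the reduction of $\vU_1$ modulo $2$. Next, divide
$\vU_1\times\vU_2$ by the greatest common divisor of its coefficients
and let $\vv$ be the reduction of the result. Both $\vu$ and $\vv$
are non-zero. As in~\eqref{eq_triple}, $y^M$ divides
$(\vU_1\times\vU_2)\times\vG$. So, by Lemma~\ref{lem_red}, the form
$\vu$ and the point $\vv$ have order at least $M$. Moreover,
\begin{equation}\label{eq_dd}
D(\vu)\le d_1+\tfrac32,\qquad D^*(\vv)\le d_1+d_2+\tfrac32.
\end{equation}

Now put $z=1/X$ and write $\alpha=\alpha_k$, $\beta=\beta_k$. Then
$y=1/\beta\le1/3$ and, by~\eqref{eq_level}, $E=\alpha/(\beta\xi)$.
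From~\eqref{def_G} we get
$$
8\beta^2\xi^2\,\vG(1/\beta)=S\vxi,\qquad\mbox{where}\quad
S:=\begin{pmatrix}0&0&8\beta^2\\0&4\alpha\beta&-4\beta^2\\
\alpha^2&-4\alpha\beta&3\beta^2+4\beta\end{pmatrix}.
$$
The matrix $S$ is non-singular and its entries are integers of size
$O(X^2)$. Therefore $\vc_i:=\beta^{d_i}S^{\top}\vU_i(1/\beta)$, for
$i=1,2,3$, are linearly independent integer vectors, and
$$
|\vc_i|\ll X^{d_i+2},\qquad|\vc_i\cdot\vxi|\ll X^{d_i+2-M}.
$$

Suppose that $\eps(\va)\le X^{-M}$. For some $i<j$ the determinant
with rows $\va,\vc_i,\vc_j$ is a non-zero integer. It does not change
if the first entry of each row is replaced by the scalar product of
that row with $\vxi$. By expanding it and using~\eqref{eq_sum} we get
$$
1\ll|\va|\,X^{d_2+d_3+4-M}=|\va|\,X^{4-d_1}.
$$
Suppose now that $\eps^*(\va)\le X^{-M}$. For some $i$ the integer
$\va\cdot\vc_i$ is non-zero, and~\eqref{in1} gives
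$$
1\ll|\va|\,X^{d_3+2-M}=|\va|\,X^{2-d_1-d_2}.
$$
In view of~\eqref{eq_dd}, both implications follow.
\end{proof}

\section{Exponents of $\tau_b$}\label{sec_proofs}

We continue to treat the two cases together. In the case of forms the
error is $\eps$ and we put $\ve_n:=\vp_n$. In the case of points we
write $\eps$ for $\eps^*$ and put $\ve_n:=\vx_n$. With the
notation~\eqref{def_rho}, Proposition~\ref{prop_fam} says that for
large $n$
\begin{equation}\label{eq_en}
|\ve_n|\asymp b^{\kappa2^n},\qquad\eps(\ve_n)\asymp|\ve_n|^{-\rho}.
\end{equation}

\begin{lemma}\label{lem_scale}
Let $\omega>0$ and let $N$ be a positive integer. Suppose that
$\va\in\ZZ^3$ satisfies $\eps(\va)\le|\va|^{-\omega}$ and that
$|\va|$ is large enough in terms of $b$, $\omega$ and $N$. Then there
are an integer $k\ge1$ and a form (respectively, a point) $\vu$ such
that
\begin{equation}\label{eq_scale}
D(\vu)\ge\frac N\rho\qquad\mbox{and}\qquad
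D(\vu)-7\le\frac{\log_b|\va|}{2^k}<\frac{o(\vu)+1}{\omega}
\le\frac{\rho D(\vu)+1}{\omega}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $k$ so that $M:=\lfloor2^{-k}\omega\log_b|\va|\rfloor$
satisfies $N\le M<2N$. Then $k$ tends to infinity with $|\va|$, and
$\eps(\va)\le X^{-M}$. Proposition~\ref{prop_transf} provides $\vu$
with $o(\vu)\ge M$ and $|\va|\ge c_MX^{D(\vu)-6}$. As $M$ takes only
finitely many values, for large $|\va|$ we have $c_M\ge1/X$. This
gives the lower bound for $2^{-k}\log_b|\va|$. The upper bound comes
from the definition of $M$, and the remaining inequalities from
$N\le M\le o(\vu)\le\rho D(\vu)$.
\end{proof}

If $\eps(\va)\le|\va|^{-\omega}$ has infinitely many integer
solutions, then by letting $N\to\infty$ in~\eqref{eq_scale} we get
$\omega\le\rho$. Also, $\eps(\va)$ is never zero, because $\xi$ is
transcendental. Hence for every $\eta>0$ and all non-zero
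$\vc\in\ZZ^3$
\begin{equation}\label{eq_weak}
|\vc\cdot\vxi|\gg_\eta|\vc|^{-11/5-\eta},\qquad
|\vc\times\vxi|\gg_\eta|\vc|^{-5/9-\eta}.
\end{equation}
Together with~\eqref{eq_en} this already shows that $w_2(\xi)=11/5$
and $\lambda_2(\xi)=5/9$. To remove $\eta$ from either of these
inequalities we use the other one.

\begin{proof}[Proof of Theorem~\ref{th3}]
Fix an absolute constant $\eta\in(0,\eta_0]$ so small that
\begin{equation}\label{eq_eta}
\Big(\frac59+\eta\Big)(2+4\eta)<\frac65-8\eta,\qquad
\Big(\frac{11}5+\eta\Big)\Big(\frac49+8\eta\Big)<\frac{10}9-8\eta.
\end{equation}
This is possible because $10/9<6/5$ and $44/45<10/9$. Put
$\delta:=\eta/2$ and $\omega:=\rho-\delta$. In both parts of the
theorem the assumption is $\eps(\va)\le|\va|^{-\omega}$.

Apply Lemma~\ref{lem_scale} with $N$ large in terms of $\eta$.
Then~\eqref{eq_scale} implies that
$$
o(\vu)\ge(\rho-\eta)D(\vu)\qquad\mbox{and}\qquad
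(1-\eta)D(\vu)\le\frac{\log_b|\va|}{2^k}\le(1+\eta)D(\vu).
$$
Take $j$ from Corollary~\ref{cor_gap}, and put $n:=j+k$ and
$Z:=b^{\kappa2^n}$. We obtain
$$
Z^{1-\eta}\le|\va|\le Z^{1+4\eta},\qquad
\eps(\va)\le Z^{-(1-\eta)\omega}\le Z^{-\rho+4\eta}.
$$
In particular, $n$ and $Z$ tend to infinity with $|\va|$.
By~\eqref{eq_en}, $|\ve_n|\asymp Z$ and $\eps(\ve_n)\asymp
Z^{-\rho}$. Suppose that $\vc:=\va\times\ve_n$ is non-zero.

In the case of forms, \eqref{in4} gives
$$
|\vc|\ll Z^{2+4\eta},\qquad|\vc\times\vxi|\ll Z^{-6/5+8\eta}.
$$
By~\eqref{eq_eta}, for large $Z$ this contradicts the second
inequality in~\eqref{eq_weak}. In the case of points, \eqref{in2}
and~\eqref{in3} give
$$
|\vc|\ll Z^{4/9+8\eta},\qquad|\vc\cdot\vxi|\ll Z^{-10/9+8\eta},
$$
which in the same way contradicts the first inequality
in~\eqref{eq_weak}. Hence $\vc=0$, so $\va$ is proportional to
$\ve_n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
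We first show that in both cases
\begin{equation}\label{eq_sharp}
\eps(\va)\gg|\va|^{-\rho}\qquad\mbox{for all non-zero }\va\in\ZZ^3.
\end{equation}
We may assume that $|\va|$ is large and that
$\eps(\va)\le|\va|^{-\rho}$. By the previous proof, $\va$ is
proportional to some $\ve_n$ with large $n$. The content of $\ve_n$
is bounded, so $|\va|\gg|\ve_n|$. Then~\eqref{eq_en} gives
$\eps(\va)=\eps(\ve_n)\gg|\ve_n|^{-\rho}\gg|\va|^{-\rho}$, as
claimed.

For points, \eqref{eq_sharp} means that
$\max\{\|q\xi\|,\|q\xi^2\|\}\gg q^{-5/9}$ for all $q\ge1$. By
Proposition~\ref{prop_fam}, the opposite estimate holds when $q$ is
the first coordinate of $\vx_k$. This proves Theorem~\ref{th2}.

For forms, \eqref{eq_sharp} is the first assertion of
Theorem~\ref{th1}. For the second one, consider the polynomial
$P_k(x):=\vp_k\cdot(1,x,x^2)$. Its roots are
$$
\theta_k:=\frac{\alpha_k}{2+\sqrt{\beta_k^2+4}}\qquad\mbox{and}\qquad
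\tilde\theta_k:=\frac{\alpha_k}{2-\sqrt{\beta_k^2+4}}.
$$
They are real quadratic numbers, since $\beta_k^2+4$ is not a square,
and they tend to $\xi$ and $-\xi$ respectively. The leading
coefficient of $P_k$ has size $\asymp X^{5/4}$, and
$|P_k(\xi)|\asymp X^{-11/4}$. Therefore
$$
|\xi-\theta_k|\asymp X^{-4}\qquad\mbox{and}\qquad H(\theta_k)\ll X^{5/4}.
$$
So $|\xi-\theta_k|\ll H(\theta_k)^{-16/5}$ for infinitely many
distinct $\theta_k$. We conclude that $11/5\le w_2^*(\xi)\le
w_2(\xi)\le11/5$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{apww_1998} J.-P. Allouche, J. Peyri\`ere, Z.-X. Wen and
Z.-Y. Wen, Hankel determinants of the Thue--Morse sequence, {\em Ann.
Inst. Fourier} {\bf 48} (1998), 1--27.

\bibitem{badziahin_2019} D. Badziahin, Continued fractions of certain
Mahler functions, {\em Acta Arith.} {\bf 188} (2019), 53--81.

\bibitem{badziahin_spectrum} D. Badziahin, On the spectrum of
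irrationality exponents of Mahler numbers, {\em J. Th\'eor. Nombres
Bordeaux} {\bf 31} (2019), 431--453.

\bibitem{badziahin_zorin_2020} D. Badziahin and E. Zorin, On the
irrationality measure of the Thue--Morse constant, {\em Math. Proc.
Cambridge Philos. Soc.} {\bf 168} (2020), 455--472.

\bibitem{bugeaud_2004} Y. Bugeaud, {\em Approximation by algebraic
numbers}, Cambridge Tracts in Mathematics 160, Cambridge University
Press, 2004.

\bibitem{bugeaud_2011} Y. Bugeaud, On the rational approximation to
the Thue--Morse--Mahler numbers, {\em Ann. Inst. Fourier} {\bf 61}
(2011), 2065--2076.

\bibitem{bhwy_2016} Y. Bugeaud, G.-N. Han, Z.-Y. Wen and J.-Y. Yao,
Hankel determinants, Pad\'e approximations, and irrationality
exponents, {\em Int. Math. Res. Not.} (2016), no.~5, 1467--1496.

\bibitem{bugeaud_laurent_2005} Y. Bugeaud and M. Laurent, Exponents
of Diophantine approximation and Sturmian continued fractions, {\em
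Ann. Inst. Fourier} {\bf 55} (2005), 773--804.

\bibitem{han_2015} G.-N. Han, Hankel determinant calculus for the
Thue--Morse and related sequences, {\em J. Number Theory} {\bf 147}
(2015), 374--395.

\bibitem{jarnik_1938} V. Jarn\'ik, Zum Khintchineschen
``\"Ubertragungssatz'', {\em Trav. Inst. Math. Tbilissi} {\bf 3}
(1938), 193--212.

\bibitem{mahler_1929} K. Mahler, Arithmetische Eigenschaften der
L\"osungen einer Klasse von Funktionalgleichungen, {\em Math. Ann.}
{\bf 101} (1929), 342--366.

\bibitem{osgood_1975} C. F. Osgood, Effective bounds on the
``Diophantine approximation'' of algebraic functions over fields of
arbitrary characteristic and applications to differential equations,
{\em Indag. Math.} {\bf 37} (1975), 105--119.

\bibitem{vaananen_wu_2018} K. V\"a\"an\"anen and W. Wu, On linear
independence measures of the values of Mahler functions, {\em Proc.
Roy. Soc. Edinburgh Sect. A} {\bf 148} (2018); arXiv:1604.01630.

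\end{thebibliography}

\end{document}
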